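\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb{P}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\oo{\mathcal{O}}
\newcommand\I{\mathcal{I}}
\newcommand\mm{\mathfrak{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}

\title{Hartshorne's conjecture for Buchsbaum varieties of codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth arithmetically Buchsbaum subvariety of codimension $3$ in the complex projective space $\PP^N$, with $N\geq 10$, is a complete intersection. This is the whole range predicted by Hartshorne's conjecture, and the statement fails in $\PP^9$. More generally, a subcanonical arithmetically Buchsbaum scheme of codimension $3$ in $\PP^N$, $N\geq 10$, is either a complete intersection or fails to be a local complete intersection along a set of dimension at least $N-10$.
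\end{abstract}

\maketitle

\section{Introduction}

Hartshorne's conjecture \cite{Ha} predicts that a smooth subvariety $X\subset\PP^N$ with $\dim X>\frac23N$ is a complete intersection. It is known when the degree is small with respect to the dimension (see \cite{Ran}, \cite{BEL}, \cite{EF}) and when $X$ is defined by quadrics \cite{IR}. Other results allow any degree and restrict instead the deficiency modules
$$H^p_*(\I_X)=\bigoplus_{j\in\ZZ}H^p(\I_X(j)),\qquad 1\leq p\leq\dim X.$$
These modules vanish exactly when $X$ is arithmetically Cohen--Macaulay (aCM). The next class is that of arithmetically Buchsbaum varieties (see Definition \ref{def Buchsbaum}). Their deficiency modules are killed by all linear forms, but may be arbitrarily large and spread over any number of degrees. In codimension $2$, Chang \cite{Ch1,Ch2} described such varieties by resolutions involving the bundles $\Omega^p$, and proved that for $N\geq 6$ the smooth ones are complete intersections.

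In codimension $3$, the conjecture concerns $N\geq 10$. By the Barth--Larsen theorem, $X$ is then \emph{subcanonical}, i.e.~$\omega_X=\oo_X(e)$ for some $e\in\ZZ$. If $X$ is aCM, the theorem of Buchsbaum and Eisenbud \cite{BE} presents its ideal by an alternating matrix of forms of positive degree. Alternating matrices of odd size have corank at least $5$ in codimension $10$. It follows that the matrix has size $3$, and $X$ is a complete intersection.

For varieties that are not aCM, Okonek \cite{O} and Walter \cite{W} replaced the matrix by an alternating map of vector bundles. Under a parity condition, Walter obtained a \emph{Pfaffian resolution}
\begin{equation}\label{pfaffian}
0\to\oo(-t)\to E^*(-t)\xrightarrow{\varphi}E\to\I_X\to 0.
\end{equation}
However, $\bigwedge^2E(t)$ need not be positive, and the dimension count no longer produces a point of corank $5$. This leaves the analogue of Chang's theorem to be decided.

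\begin{prob}
Does Hartshorne's conjecture hold for arithmetically Buchsbaum varieties of codimension $3$?
\end{prob}

Our main result is that it does.

\begin{thm}\label{main}
Let $X\subset\PP^N$ be a smooth complex arithmetically Buchsbaum variety of codimension $3$. If $N\geq 10$, then $X$ is a complete intersection.
\end{thm}

The bound on $N$ is optimal (see Remark \ref{sharp}). Theorem \ref{main} is a consequence of a statement on singular schemes.

\begin{thm}\label{singular}
Let $X\subset\PP^N$, $N\geq 10$, be a subcanonical arithmetically Buchsbaum subscheme of codimension $3$ which is not a complete intersection. Then the set of points where $X$ is not a local complete intersection is nonempty and has dimension at least $N-10$.
\end{thm}

Section \ref{sec prelim} collects the facts that we need on the bundles $\Omega^p$ and on degeneracy loci. A linear section reduces both theorems to $\PP^{10}$. In Section \ref{sec pfaffian}, we show that there the bundle $E$ in (\ref{pfaffian}) can be taken to be a sum of twists of $\Omega^p$ with $0\leq p\leq 4$. This step follows the method of \cite{BE} and \cite{W}.

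The core of the paper is Theorem \ref{corank}, proved in Section \ref{sec corank}. It says that a minimal alternating map on such a bundle, of odd rank at least $5$, has corank at least $5$ somewhere. We write $\varphi$ as a matrix of blocks and discard those that vanish by degree or by minimality, as G.~and M.~Kapustka \cite[\S 3]{KK} did in their classification of quasi-Buchsbaum Calabi--Yau threefolds in $\PP^6$. Neither of the usual tools then applies directly. The remaining blocks are not all ample, so the positivity theorem of Fulton and Lazarsfeld \cite{FL} is not available. The Chern class of the expected locus may vanish, even when $E$ is a sum of line bundles. Our way around this is to divide the summands of $E$ into groups and to pull back \emph{each group by a different endomorphism} of $\PP^{10}$. The blocks that join different groups become ample and can be deleted. What is left is a direct sum of maps of two simple types. In Section \ref{sec chern}, we show that for these the Chern class never vanishes.

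In Section \ref{sec conclusion}, we deduce Theorems \ref{main} and \ref{singular}. We do not prove the conjecture for arbitrary smooth varieties of codimension $3$. For those we obtain only a condition on the cohomology table of a possible counterexample in $\PP^{10}$ (Corollary \ref{table}).

\section{Preliminaries}\label{sec prelim}

We work over $\CC$. Let $S$ be the homogeneous coordinate ring of $\PP^N$ and $\mm$ its irrelevant ideal.

\begin{defi}\label{def Buchsbaum}
A subscheme $X\subset\PP^N$ with saturated ideal $I$ is \emph{arithmetically Buchsbaum} if $R=S/I$ is a Buchsbaum ring. By the surjectivity criterion \cite[Ch.~I]{SV}, this means that the natural maps $\Ext^p_S(\CC,R)\to H^p_\mm(R)$ are surjective for all $p<\dim R$.
\end{defi}

Such a scheme is equidimensional and locally Cohen--Macaulay, and its general hyperplane section is again arithmetically Buchsbaum (see \cite[Ch.~I]{SV}).

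From here to the end of Section \ref{sec chern}, all sheaves live on $\PP=\PP^{10}$, the space of lines in an $11$-dimensional vector space $V$. Recall that, for $1\leq i\leq 9$, the module $H^i_*(\Omega^p)$ is $\CC$ placed in degree $0$ if $i=p$, and is zero otherwise. The Buchsbaum hypothesis will be used only through the following condition on a subscheme $X\subset\PP$:
\begin{itemize}
\item[$(\Omega)$] for $1\leq p\leq 4$ and $j\in\ZZ$, every class in $H^p(\I_X(j))$ lies in the image of $H^p(\Omega^p)$ under some morphism $\Omega^p\to\I_X(j)$.
\end{itemize}

\begin{lemm}\label{Buchsbaum Omega}
An arithmetically Buchsbaum subscheme $X\subset\PP$ of codimension $3$ satisfies $(\Omega)$.
\end{lemm}
\begin{proof}
For $1\leq p\leq 4$, the sequence $0\to I\to S\to R\to 0$ identifies the map of Definition \ref{def Buchsbaum} with $\Ext^{p+1}_S(\CC,I)\to H^{p+1}_\mm(I)=H^p_*(\I_X)$. Let $Z$ be the $(p+1)$-st syzygy module of $\CC$; its sheaf is $\Omega^p$. A class of degree $j$ in $\Ext^{p+1}_S(\CC,I)$ is the image of the tautological class in $\Ext^{p+1}_S(\CC,Z)$ under a homomorphism $Z\to I(j)$. The assertion follows by naturality.
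\end{proof}

Let $Q=(V\otimes\oo)/\oo(-1)$ and put
$$A_p=\Omega^p(p+1)=\textstyle\bigwedge^{10-p}Q .$$
In particular $A_0=\oo(1)$. There are exact sequences
\begin{equation}\label{euler}
0\to\Omega^{p+1}(p+1)\to\textstyle\bigwedge^{10-p}V\otimes\oo\to A_p\to 0,
\end{equation}
and $H^0(A_p)=\bigwedge^{10-p}V$.

\begin{lemm}\label{blocks}
Let $0\leq p,q\leq 4$.
\begin{enumerate}
\item If $k\leq -2$, then $H^0(A_p\otimes A_q(k))=0$, unless $p=q=0$ and $k=-2$.
\item If $k\geq 0$, the map $\bigwedge^{10-p}V\otimes\bigwedge^{10-q}V\otimes H^0(\oo(k))\to H^0(A_p\otimes A_q(k))$ is surjective.
\item $H^9_*(A_p\otimes A_q)=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) The case $p=q=0$ is clear, so let $q>0$. By (\ref{euler}), the bundle $A_p\otimes A_q(-2)=\Omega^p(p)\otimes\Omega^q(q)$ embeds in a sum of copies of $\Omega^q(q)$, which has no sections.

(2) The bundle $A_p$ is $0$-regular and $\Omega^{p+1}(p+1)$ is $1$-regular. Regularity is subadditive for tensor products of bundles \cite[Prop.~1.8.9]{L}, so $H^1(\Omega^{p+1}(p+1)\otimes A_q)=0$. With (\ref{euler}), this gives the case $k=0$. The general case follows because $A_p\otimes A_q$ is $0$-regular.

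(3) Tensor the sequences (\ref{euler}) by $\Omega^q$. Since $H^i_*(\Omega^q)=0$ for $5\leq i\leq 9$, we find $H^9_*(\Omega^p\otimes\Omega^q)\simeq H^{9-p}_*(\Omega^q)=0$.
\end{proof}

\begin{defi}\label{def admissible}
A bundle is \emph{admissible} if it has the form $E=\bigoplus_iE_i$ with $E_i=A_{p_i}(a_i)$, where $0\leq p_i\leq 4$ and $a_i\in\ZZ$. A section $\varphi\in H^0(\bigwedge^2E(t))$ consists of \emph{blocks} $\varphi_{ij}\in H^0(E_i\otimes E_j(t))$ for $i<j$ and $\varphi_{ii}\in H^0(\bigwedge^2E_i(t))$. We call $\varphi$ \emph{minimal} if $\varphi_{ij}=0$ whenever $E_i$, $E_j$ are line bundles with $E_i\otimes E_j(t)=\oo$.
\end{defi}

Finally, let $F$ be any bundle and $\psi\in H^0(\bigwedge^2F(t))$. The \emph{corank} of $\psi$ at a point is the corank of the map $F^*(-t)\to F$ there. It has the parity of $\rk F$. For $c\leq\rk F$ of this parity, the alternating matrices of corank at least $c$ form a variety of codimension $\binom c2$. The class of the corresponding locus was computed in \cite{JLP} and \cite{HT}. We need the following consequence.

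\begin{thm}[J\'ozefiak--Lascoux--Pragacz, Harris--Tu]\label{class}
Let $h$ be the hyperplane class and let $y_i$ be the Chern roots of $F$. If $\psi$ has corank less than $c$ at every point, then the Schur polynomial $s_{(c-1,\dots,2,1)}$ of the classes $y_i+\frac t2h$ vanishes.
\end{thm}

\section{Pfaffian resolutions of Buchsbaum schemes}\label{sec pfaffian}

The next proposition is Walter's theorem \cite{W} together with a description of the bundle. As the shape of the bundle is essential for us, we go through the construction.

\begin{prop}\label{resolution}
Let $X\subset\PP^{10}$ be a subcanonical, locally Cohen--Macaulay subscheme of pure codimension $3$ satisfying $(\Omega)$. Then $\I_X$ has a resolution (\ref{pfaffian}) in which $E$ is admissible, $\varphi$ is alternating and minimal, and $H^0_*(E)\to H^0_*(\I_X)$ is surjective.
\end{prop}
\begin{proof}
The modules $H^p_*(\I_X)$ have finite length for $1\leq p\leq 4$. Apply $(\Omega)$ to homogeneous bases of these modules and add enough line bundles. We get an admissible bundle $E$ and a map $\varepsilon\colon E\to\I_X$ which is surjective on $H^0_*$ and bijective on $H^p_*$ for $1\leq p\leq 4$. Choose such a pair with $\rk E$ as small as possible.

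Direct summands of $E$ are admissible by the Krull--Schmidt theorem. Hence $\varepsilon$ vanishes on no nonzero direct summand of $E$. The Fitting decomposition $E=\im\theta^n\oplus\ker\theta^n$, $n\gg0$, then shows that
\begin{equation}\label{right minimal}
\text{every endomorphism $\theta$ of $E$ with $\varepsilon\theta=\varepsilon$ is invertible.}
\end{equation}

Write $\omega_X=\oo_X(t-11)$, and put $L=\oo(-t)$ and $K=\ker\varepsilon$. The sheaf $K$ has local projective dimension at most $1$, and $\mathcal{E}xt^1(K,L)\simeq\mathcal{E}xt^3(\oo_X,L)\simeq\oo_X$. Moreover $K^*=E^*/\oo$, so $H^2_*(K^*)=0$. Therefore $1\in H^0(\oo_X)$ lifts to $\Ext^1(K,L)$. The middle term $F$ of this extension is locally free, and we obtain an exact sequence
$$0\to L\xrightarrow{\iota}F\xrightarrow{d}E\xrightarrow{\varepsilon}\I_X\to0$$
with $\rk F=\rk E$. Setting $F'=F^*\otimes L$ and dualizing, we get a second one:
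$$0\to L\to E^*\otimes L\to F'\xrightarrow{\iota'}\I_X\to 0.$$
By the choice of $\varepsilon$ we have $H^p_*(F)=H^p_*(K)=0$ for $1\leq p\leq 5$. Thus $H^p_*(F')=0$ for $5\leq p\leq 9$. Since $H^p_*(E^*)=0$ for $1\leq p\leq5$, the map $\iota'$ is bijective on $H^p_*$ for $1\leq p\leq 4$.

By Lemma \ref{blocks}(3) and Serre duality, $\Ext^1(\bigwedge^2E,L)=0$. So there is a map $\mu\colon\bigwedge^2E\to F$ with $d\mu(e\wedge e')=\varepsilon(e)e'-\varepsilon(e')e$. Define $b\colon E\otimes F\to L$ by
$$\iota\, b(e,f)=\varepsilon(e)f-\mu(e\wedge df);$$
this makes sense because $d$ kills the right hand side. We have $b(df,f)=0$, and the induced map $s\colon E\to F'$ satisfies $\iota's=\varepsilon$. In particular, $s$ is bijective on $H^p_*$ for $1\leq p\leq 9$.

We claim that $s$ is an isomorphism. Take a map $\rho\colon M\to F'$ from a sum of line bundles that is surjective on $H^0_*$. The kernel of $(s,\rho)\colon E\oplus M\to F'$ is a bundle without intermediate cohomology, hence a sum of line bundles by Horrocks' criterion. As $H^1_*(F)=0$, the map $(s,\rho)$ has a section $(g_1,g_2)$. Lift $\iota'\rho$ to a map $\tilde\rho\colon M\to E$ and put $g=g_1+\tilde\rho g_2$. Then $\varepsilon g=\iota'$, so $\varepsilon gs=\varepsilon$, and $gs$ is invertible by (\ref{right minimal}). Since $E$ and $F'$ have the same rank, the claim follows.

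Thus $b$ identifies $F$ with $E^*(-t)$, and $d$ with an alternating map $\varphi$. If a block $\varphi_{ij}$ between line bundles were a nonzero constant, then $\varphi(E_j^*(-t))$ would be a direct summand of $E$ killed by $\varepsilon$. Hence $\varphi$ is minimal.
\end{proof}

\section{The corank of alternating maps on $\PP^{10}$}\label{sec corank}

In this section we prove the following.

\begin{thm}\label{corank}
Let $E$ be an admissible bundle on $\PP^{10}$ of odd rank at least $5$. Then every minimal section $\varphi\in H^0(\bigwedge^2E(t))$ has corank at least $5$ at some point.
\end{thm}

The proof reduces $\varphi$ to maps of the following kind.

\begin{defi}\label{def elementary}
Let $T$ be a direct sum of bundles $A_p$ and let $B$ be a direct sum of bundles $\Omega^p(p)$, with $0\leq p\leq4$ throughout. An \emph{elementary map} is one of the following:
\begin{itemize}
\item[(I)] a section of $\bigwedge^2B(1)$, where $B$ is not a sum of line bundles;
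\item[(II)] a section of $\bigwedge^2(T\oplus B)$ whose component in $\bigwedge^2B$ is zero, where $T\oplus B$ is not a sum of line bundles.
\end{itemize}
\end{defi}

\begin{prop}\label{elementary}
Every elementary map has corank at least $4$ at some point.
\end{prop}

The reduction rests on two lemmas. The first is a form of the positivity theorem of \cite{FL}. The second provides the ample bundles to which we apply it.

\begin{lemm}\label{deleting}
Let $F$ be a bundle of odd rank on $\PP^{10}$, and let $G\subset\bigwedge^2F(t)$ be an ample, globally generated subbundle. If $\psi\in H^0(\bigwedge^2F(t))$ has corank at least $5$ at some point, then for each $\sigma\in H^0(G)$ the section $\psi+\sigma$ has corank at least $5$ at some point.
\end{lemm}

\begin{lemm}\label{two maps}
Let $f,f'\colon\PP\to\PP$ be a general pair of endomorphisms given by forms of degree $m\geq 60$. Then $f^*A_p\otimes f'^*A_q$ is ample for all $0\leq p,q\leq 4$.
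\end{lemm}

We first show how these three statements imply the theorem.

\begin{proof}[Proof of Theorem \ref{corank}]
Suppose that $\varphi$ has corank at most $3$ everywhere. In the notation of Definition \ref{def admissible}, give $E_i$ the \emph{weight} $w_i=a_i+1+\frac t2$. Then $w_i+w_j$ is an integer and
$$E_i\otimes E_j(t)=A_{p_i}\otimes A_{p_j}(w_i+w_j-2).$$
By Lemma \ref{blocks}(1) and minimality,
\begin{equation}\label{zero blocks}
\varphi_{ij}=0\quad\text{when } w_i+w_j\leq 0.
\end{equation}
If all $p_i$ are zero, then $\varphi$ is a section of a sum of ample line bundles. Lemma \ref{deleting} with $\psi=0$ gives a contradiction. So some $p_i$ is positive.

For $u\geq\frac12$, let $E^u$ be the sum of those $E_i$ whose weight is $u$ or $1-u$. We call the nonzero $E^u$ the \emph{groups}, and we write $u(i)=\max(w_i,1-w_i)$. If $E_i$ and $E_j$ lie in different groups, then $w_i+w_j\neq1$. Hence either $\varphi_{ij}=0$ by (\ref{zero blocks}), or $w_i+w_j\geq2$. In the second case, for $i<j$, we use Lemma \ref{blocks}(2) to fix a preimage
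$$\Phi_{ij}\in\textstyle\bigwedge^{10-p_i}V\otimes\bigwedge^{10-p_j}V\otimes H^0(\oo(w_i+w_j-2))$$
of $\varphi_{ij}$.

Fix $m\geq60$. Let $U$ be the variety of families $\mathbf f=(f_u)$, indexed by the groups, where each $f_u\in V\otimes H^0(\oo(m))$ is an $11$-tuple of forms without common zeros. It is irreducible. Each $f_u$ defines a surjective endomorphism of $\PP$ together with an identification $f_u^*\oo(1)=\oo(m)$. For $\mathbf f\in U$ put
$$F_i=f_{u(i)}^*E_i,\qquad F=\bigoplus_iF_i,$$
so that
\begin{equation}\label{new blocks}
F_i\otimes F_j(mt)=f_{u(i)}^*A_{p_i}\otimes f_{u(j)}^*A_{p_j}\otimes\oo\bigl(m(w_i+w_j-2)\bigr).
\end{equation}
We define $\psi_{\mathbf f}\in H^0(\bigwedge^2F(mt))$ by giving its $(i,j)$ block for $i\leq j$.
\begin{itemize}
\item If $u(i)=u(j)=u$, the block is $f_u^*\varphi_{ij}$.
\item If $u(i)\neq u(j)$ and $w_i+w_j\leq0$, it is zero.
\item If $u(i)\neq u(j)$ and $w_i+w_j\geq2$, it is the image of $\Phi_{ij}$. Here the first and third factors of $\Phi_{ij}$ are pulled back by $f_{u(i)}$ and the second by $f_{u(j)}$.
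\end{itemize}
The pairs $(F,\psi_{\mathbf f})$ form an algebraic family over $U$. As $\PP$ is projective, the set of $\mathbf f$ for which $\psi_{\mathbf f}$ has corank at most $3$ everywhere is open. It is not empty, because $\psi_{\mathbf f}=f^*\varphi$ when all the $f_u$ are equal to one $f$. We may therefore choose $\mathbf f$ in this set so that Lemma \ref{two maps} applies to every pair $(f_u,f_{u'})$ with $u\neq u'$.

Let $G$ be the direct summand of $\bigwedge^2F(mt)$ formed by the positions $(i,j)$ with
$$w_i+w_j\geq3,\qquad\text{or}\qquad w_i+w_j=2\ \text{ and }\ u(i)\neq u(j).$$
By (\ref{new blocks}), the bundle $G$ is globally generated. Its summands of the first kind are positive twists of globally generated bundles, and those of the second kind are ample by Lemma \ref{two maps}. So $G$ is ample. By Lemma \ref{deleting}, the section obtained from $\psi_{\mathbf f}$ by deleting its component in $G$ still has corank at most $3$ everywhere. This section is the direct sum $\bigoplus_uf_u^*\varphi^u$, where $\varphi^u\in H^0(\bigwedge^2E^u(t))$ consists of the blocks $\varphi_{ij}$ within $E^u$ that have $w_i+w_j\leq2$. Since $f_u$ is surjective, each $\varphi^u$ has corank at most $3$ everywhere.

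Now take a group $E^u$ that is not a sum of line bundles. If $u=\frac12$, all its summands have weight $\frac12$, and $\varphi^u$ is an elementary map of type (I) with $B=\bigoplus_{w_i=1/2}\Omega^{p_i}(p_i)$. If $u\geq1$, put
$$T=\bigoplus_{w_i=u}A_{p_i},\qquad B=\bigoplus_{w_i=1-u}\Omega^{p_i}(p_i).$$
The blocks of $\varphi^u$ between the weights $u$ and $1-u$ form a section of $T\otimes B$. Those between two summands of weight $1-u$ vanish by (\ref{zero blocks}). Those between two summands of weight $u$ form a section of $\bigwedge^2T$ if $u=1$, and have been deleted if $u\geq\frac32$. Hence these blocks define an elementary map of type (II), with the same corank as $\varphi^u$ at every point. In both cases we contradict Proposition \ref{elementary}.
\end{proof}

We now prove the two lemmas. Recall Gieseker's criterion \cite[Prop.~6.1.7]{L}: a globally generated bundle $G$ is ample if and only if $\Hom(G|_C,\oo_C)=0$ for every integral curve $C$.

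\begin{proof}[Proof of Lemma \ref{deleting}]
Let $W=H^0(G)$ and, for $y\in\PP$, let $W_y\subset W$ be the space of sections vanishing at $y$. Consider
$$Z=\{(y,\sigma)\in\PP\times W \mid \psi+\sigma\text{ has corank at least $5$ at }y\}.$$
It is nonempty by assumption. Let $Z_0$ be one of its irreducible components. Its codimension is at most $\binom52=10$, so $\dim Z_0\geq\dim W$. The set $Z$ is the preimage of a closed set under the evaluation map from $\PP\times W$ to the total space of $G$, which is a locally trivial fibration in affine spaces. So $Z_0$ is also such a preimage. In other words, $(y,\sigma)\in Z_0$ implies $\{y\}\times(\sigma+W_y)\subset Z_0$.

The image $Y\subset W$ of $Z_0$ is closed, and it suffices to show that $Y=W$. Suppose not. Choose a smooth point $\sigma\in Y$ and a nonzero functional $\tau\in W^*$ vanishing on the tangent space $T_\sigma Y$. The fibre of $Z_0$ over $\sigma$ has positive dimension, so it contains an integral curve $C\subset\PP$. For $y\in C$ we have $\sigma+W_y\subset Y$, hence $\tau(W_y)=0$. Thus $\tau$ induces a nonzero map $G|_C\to\oo_C$, contrary to the ampleness of $G$.
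\end{proof}

\begin{proof}[Proof of Lemma \ref{two maps}]
The bundle is generated by $\bigwedge^{10-p}V\otimes\bigwedge^{10-q}V$. Suppose that its restriction to an integral curve $C$ has a nonzero map to $\oo_C$. This map is given by a nonzero tensor
$$\tau\in\textstyle\bigwedge^{10-p}V^*\otimes\bigwedge^{10-q}V^*.$$
For each $y\in C$, the tensor $\tau$ is killed by contraction with $f(y)$ in the first factor, and by contraction with $f'(y)$ in the second. The kernel of a nonzero $(10-p)$-form on $V$ has dimension at most $p+1\leq5$, and likewise for $q$. So there are $4$-planes $\Lambda,\Lambda'\subset\PP$ with $C\subset f^{-1}(\Lambda)\cap f'^{-1}(\Lambda')$.

Fix $\Lambda$ and $\Lambda'$. This intersection is then defined by twelve forms $g_1,\dots,g_{12}$ of degree $m$, and the linear map $(f,f')\mapsto(g_1,\dots,g_{12})$ is surjective. If the forms vanish on a common curve, let $k\leq10$ be the first index for which $\{g_1=\dots=g_k=0\}$ has dimension greater than $10-k$. Then $g_k$ vanishes on one of the finitely many components of $\{g_1=\dots=g_{k-1}=0\}$. These have positive dimension, so this imposes at least $m+1$ linear conditions on $g_k$. The bad pairs $(f,f')$ for given $\Lambda,\Lambda'$ therefore have codimension at least $m+1$. Since the pairs $(\Lambda,\Lambda')$ depend on $60<m+1$ parameters, a general pair $(f,f')$ is bad for none of them.
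\end{proof}

\section{Degeneracy classes of elementary maps}\label{sec chern}

To complete the proof of Theorem \ref{corank} it remains to treat the elementary maps. In terms of the power sums $\pi_j$ of the variables, the two Schur polynomials that we need are
\begin{align*}
45\,s_{(3,2,1)}={}&\pi_1^6-5\pi_1^3\pi_3+9\pi_1\pi_5-5\pi_3^2,\\
4725\,s_{(4,3,2,1)}={}&\pi_1^{10}-15\pi_1^7\pi_3+63\pi_1^5\pi_5-225\pi_1^3\pi_7+315\pi_1^2\pi_3\pi_5\\
&-175\pi_1\pi_3^3-189\pi_5^2+225\pi_3\pi_7.
\end{align*}
On $\PP$ we regard each $\pi_j$ as a rational number. Suppose that
$$\pi_1\geq x>0,\qquad|\pi_3|\leq\alpha\pi_1,\qquad|\pi_5|\leq\beta\pi_1,\qquad|\pi_7|\leq\gamma\pi_1.$$
Comparing with the leading terms, we see that both Schur polynomials are positive as soon as
\begin{equation}\label{Delta}
\Delta=\frac{15\alpha}{x^2}+\frac{63\beta}{x^4}+\frac{225\gamma+315\alpha\beta+175\alpha^3}{x^6}+\frac{189\beta^2+225\alpha\gamma}{x^8}<1.
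\end{equation}

By (\ref{euler}) we have $\ch\Omega^p(p)=\sum_{i=0}^p(-1)^i\binom{11}{p-i}e^{ih}$. Let $\pi_j(A_p)$ be the power sums of the Chern roots of $A_p$. Let $\pi'_j(p)$ be the power sums of the classes $2y+h$, where $y$ runs over the Chern roots of $\Omega^p(p)$. Then
$$\pi_j(A_p)=\sum_{i=0}^p(-1)^i\binom{11}{p-i}(i+1)^j,\qquad
\pi'_j(p)=\sum_{i=0}^p(-1)^i\binom{11}{p-i}(2i+1)^j.$$
The values are as follows.
$$\begin{array}{c|r|rrrr|rrrr}
p&\rk A_p&\pi_1(A_p)&\pi_3(A_p)&\pi_5(A_p)&\pi_7(A_p)&\pi'_1&\pi'_3&\pi'_5&\pi'_7\\ \hline
0&1&1&1&1&1&1&1&1&1\\
1&10&9&3&-21&-117&8&-16&-232&-2176\\
2&45&36&-6&-54&834&27&-117&507&54123\\
3&120&84&-42&54&798&48&-288&4368&-84288\\
4&210&126&-84&276&-2604&42&-294&6282&-339654
\end{array}$$
Moreover, $\pi_j(\oo)=0$ and $\pi_j(\Omega^p(p))=-\pi_j(A_{p-1})$ for $p\geq1$.

\begin{proof}[Proof of Proposition \ref{elementary}]
Suppose that an elementary map has corank at most $3$ everywhere. Its bundle has rank at least $10$. By Theorem \ref{class}, we have $s_{(3,2,1)}=0$ if the rank is even, and $s_{(4,3,2,1)}=0$ if it is odd. In type (II), the variables are the Chern roots of $T\oplus B$. In type (I) we may double the variables, so that $\pi_j$ is the sum of the numbers $\pi'_j(p)$ over the summands of $B$.

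For type (I) with $B=\Omega^1(1)$, the rank is even and the table gives $45\,s_{(3,2,1)}=285120\neq0$. We divide the other possibilities into four cases and check (\ref{Delta}) in each of them.

(1) \emph{Type (I), with some $p\geq2$.} The table allows us to take $x=27$ and $(\alpha,\beta,\gamma)=(7,150,8100)$. Then $\Delta<0.2$.

(2) \emph{Type (I), with all $p\leq1$ and $B\neq\Omega^1(1)$.} We can take $x=9$ and $(\alpha,\beta,\gamma)=(2,29,272)$. Then $\Delta<0.9$.

In type (II), the subbundle $B^*$ is mapped into $T$, so the corank is at least $\rk B-\rk T$. Writing $r=\rk T$, we thus have
\begin{equation}\label{ranks}
\rk B\leq r+3.
\end{equation}

(3) \emph{Type (II), with some $p\geq2$.} Put $c=\pi_1(T)$ and $b=-\pi_1(B)$, so that $\pi_1=c-b$. The slope of $A_p$ is $1-\frac p{10}$ and that of $\Omega^p(p)$ is $-\frac p{10}$. Hence $c\geq\frac35r$ and $0\leq b\leq\frac25(r+3)$.

We first bound $\pi_1$ from below. If $B$ has a summand with $p\geq3$, then $r\geq117$ by (\ref{ranks}), and $\pi_1\geq\frac15(r-6)>16$. Otherwise $b\leq\frac15(r+3)$. Since $T$ or $B$ has rank at least $45$, we then have $r\geq42$ and $\pi_1\geq\frac15(2r-3)>16$.

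Next, $b\leq\frac23c+\frac65$ gives $c+b\leq5\pi_1+\frac{36}5\leq6\pi_1$. By the table,
$$|\pi_3|\leq c+b,\qquad|\pi_5|\leq\tfrac73(c+b),\qquad|\pi_7|\leq24(c+b).$$
So we can take $x=16$ and $(\alpha,\beta,\gamma)=(6,14,144)$. Then $\Delta<0.4$.

(4) \emph{Type (II), with all $p\leq1$.} Let $T=\oo(1)^{\oplus k}\oplus A_1^{\oplus l}$, and let $B$ contain $n$ copies of $\Omega^1(1)$. We have $l+n\geq1$ and
$$\pi_1=k+9l-n,\qquad\pi_3=\pi_1-6l,\qquad\pi_5=\pi_1-30l,\qquad\pi_7=\pi_1-126l.$$
By (\ref{ranks}), $10n\leq k+10l+3$, that is, $10\pi_1\geq9k+80l-3$. As $\pi_1$ is an integer, $\pi_1\geq8l$. If $l=0$, then $n\geq1$, so $k\geq7$ and $\pi_1\geq6$. We can therefore take $x=6$ and $(\alpha,\beta,\gamma)=(1,3,15)$. Then $\Delta<0.7$.

In each of the four cases both Schur polynomials are positive, which is a contradiction.
\end{proof}

\section{Complete intersections in codimension three}\label{sec conclusion}

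In $\PP^{10}$ we obtain slightly more than was announced in the introduction.

\begin{thm}\label{ten}
Let $X\subset\PP^{10}$ be a subcanonical local complete intersection of pure codimension $3$ satisfying $(\Omega)$. Then $X$ is a complete intersection.
\end{thm}
\begin{proof}
Take the resolution given by Proposition \ref{resolution}. The corank of $\varphi$ at a point is the minimal number of generators of $\I_X$ there. It is $1$ outside $X$ and $3$ on $X$. So $\rk E$ is odd, and $\rk E=3$ by Theorem \ref{corank}. An admissible bundle of rank $3$ is a sum of line bundles. Since $H^0_*(E)\to H^0_*(\I_X)$ is surjective, the ideal of $X$ is generated by three forms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
Suppose that the set in question is empty or has dimension less than $N-10$. Then the section of $X$ by a general $\PP^{10}$ is a local complete intersection. It is arithmetically Buchsbaum, and it is subcanonical by adjunction. By Lemma \ref{Buchsbaum Omega} and Theorem \ref{ten}, it is a complete intersection.

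It remains to recall why $X$ is a complete intersection if its general hyperplane section $X'$ is one. Since $H^1_*(\I_{X'})=0$, the maps $H^1(\I_X(j-1))\to H^1(\I_X(j))$ are surjective. These groups vanish for $j\ll0$, hence for all $j$. So the ideal of $X'$ is the reduction of the ideal of $X$ modulo a linear form, and the latter has three generators by Nakayama's lemma. By induction on $N$, the scheme $X$ is a complete intersection, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $2\dim X-N\geq2$. By the Barth--Larsen theorem \cite[Cor.~3.2.3]{L}, the Picard group of $X$ is generated by $\oo_X(1)$. Hence $X$ is subcanonical, and Theorem \ref{singular} applies.
\end{proof}

Condition $(\Omega)$ can sometimes be read off from the dimensions of the cohomology groups. This gives a statement that involves no module structure.

\begin{cor}\label{table}
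Let $X\subset\PP^{10}$ be a smooth variety of codimension $3$ that is not a complete intersection. Then there are integers $1\leq q\leq p\leq4$ and $k$ such that
$$H^p(\I_X(k-p))\neq0\qquad\text{and}\qquad H^q(\I_X(k+1-q))\neq0.$$
\end{cor}
\begin{proof}
Suppose that there are no such integers, and take a nonzero class in $H^p(\I_X(j))$ with $1\leq p\leq4$. For $i=1,\dots,p$, consider the sequence
$$0\to\Omega^i\to\oo(-i)^{\oplus\binom{11}i}\to\Omega^{i-1}\to0.$$
The connecting map $\Ext^{p-i}(\Omega^i,\I_X(j))\to\Ext^{p-i+1}(\Omega^{i-1},\I_X(j))$ is surjective, because $H^{p-i+1}(\I_X(j+i))=0$. Our class thus comes from a morphism $\Omega^p\to\I_X(j)$, and it lies in the image of $H^p(\Omega^p)$ under this morphism. So $(\Omega)$ holds. Since $X$ is subcanonical, this contradicts Theorem \ref{ten}.
\end{proof}

\begin{rem}\label{sharp}
Theorem \ref{main} fails for $N=9$. The Grassmannian of lines in $\PP^4$ is an aCM counterexample. One that is not aCM is the Peskine sixfold of degree $15$, the Pfaffian locus of a general section of $\bigwedge^2E(1)$ with $E=\Omega^1_{\PP^9}(1)$. It is smooth by the Bertini theorem of \cite{O}, as $\Omega^2_{\PP^9}(3)$ is globally generated. Its only nonzero deficiency module is $H^1_*(\I_X)\simeq\CC$, so it is arithmetically Buchsbaum.
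\end{rem}

\end{document}
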